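\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem*{cor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Han}{\mathcal{H}}
\newcommand{\Tree}{\mathcal{T}}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SOut}{SOut}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\Mcg}{Mcg}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Int}{int}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title{Lifting $\Out(F_g)$ to the Handlebody Group: Quasi-sections}
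\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
  We prove that the map from the genus $g$ handlebody group onto
  $\Out(F_g)$ has no quasi-section if $g\geq 4$. In fact, the best
  Lipschitz constant of a section over the ball of radius $n$ grows
  linearly in $n$. In genus $2$ and $3$ the map splits over a subgroup
  of index two. This solves a problem of Andrew, Hensel, Hughes and Wade.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

The subject of this article is the homomorphism
\[ p:\Han_g\to\Out(F_g) \]
which records how the \emph{handlebody group} $\Han_g$, the mapping
class group of a genus $g$ handlebody, acts on the fundamental group.
This map is onto \cite{Griffiths}, and $\Han_g$ is a subgroup of the
mapping class group of the boundary surface. Thus every outer
automorphism of a free group is modelled by a surface homeomorphism. To
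use these models in the study of $\Out(F_g)$ as a whole, one would like
to choose them in a coherent way.

There are algebraic obstacles to doing so. The kernel of $p$ is the
\emph{twist group}, generated by Dehn twists about boundaries of disks
\cite{Luft}, and McCullough showed that it is not finitely generated
\cite{McCullough}. By a theorem of Hensel, $p$ does not in general split
over any subgroup of finite index (see \cite[Section~3.2]{AHHW}).

Geometrically, the evidence points the other way. Bridson and Vogtmann
\cite{BV} found loops in $\Out(F_3)$ whose area is exponential in their
length. Hamenst\"adt and Hensel \cite{HH} lifted them to \emph{closed}
loops of the same length in the handlebody group, and concluded that
$\Han_g$ has exponential Dehn function for $g\geq 3$. All loops could be
lifted with linear control on their length if $p$ had a
\emph{quasi-section}, that is, a quasi-isometric embedding
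$q:\Out(F_g)\to\Han_g$ so that $p\circ q$ is at bounded distance from
the identity. Andrew, Hensel, Hughes and Wade ask whether such a map
exists \cite[Problem~17]{AHHW}.

The absence of virtual splittings does not decide this. For example, the
Birman exact sequence of a closed surface of genus at least $4$ does not
virtually split \cite{CS}, but it has a quasi-section by a theorem of
Mosher \cite{Mosher}.

\smallskip
Our main result is a negative answer in genus at least $4$. It also
covers the group $\Han_{g,1}$ of a handlebody with a marked boundary
point, which maps onto $\Aut(F_g)$.

\begin{theorem}\label{thm:intro1}
  The map $\Han_g\to\Out(F_g)$ has no quasi-section for $g\geq 4$, and
  the map $\Han_{g,1}\to\Aut(F_g)$ has none for $g\geq 3$.

  More precisely, in these cases there is a constant $C$ so that for all
  large $n$ the best Lipschitz constant of a set-theoretic section over
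  the ball of radius $n$ lies between $n/C$ and $Cn$.
\end{theorem}

Here the Lipschitz constant is measured on edges of the Cayley graph
(see Section~\ref{sec:sections}). The upper bound is attained by lifting
a shortest word for each element separately. So, up to a constant
factor, no section does better than this.

The bounds on the genus in Theorem~\ref{thm:intro1} are sharp. Denote by
$\SAut(F_g)$ and $\SOut(F_g)$ the index two subgroups which act on
$\ZZ^g$ with determinant one.

\begin{theorem}\label{thm:intro2}
  The map $\Han_g\to\Out(F_g)$ splits over $\SOut(F_g)$ for $g=2,3$, and
  the map $\Han_{2,1}\to\Aut(F_2)$ splits over $\SAut(F_2)$.
\end{theorem}

The statements in genus $2$ are elementary. Hensel's theorem is quoted
in \cite{AHHW} without a bound on the genus, and
Theorem~\ref{thm:intro2} shows that the bound $g\geq4$ is needed there.
Together, the two theorems solve the problem in every genus.

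\begin{cor}
  Let $g\geq 2$. The map $\Han_g\to\Out(F_g)$ has a quasi-section if and
  only if $g\leq 3$. The map $\Han_{g,1}\to\Aut(F_g)$ has a
  quasi-section if and only if $g=2$.
\end{cor}

The obstruction behind Theorem~\ref{thm:intro1} also has an algebraic
consequence. For $g\geq4$ it contains the theorems of McCullough and of
Hensel as its two extreme cases.

\begin{theorem}\label{thm:intro3}
  Let $g\geq 4$, and let $G<\Han_g$ be any subgroup whose image has
  finite index in $\Out(F_g)$. Then the intersection of $G$ with the
  twist group is not finitely generated.
\end{theorem}

All proofs start from the idea used in \cite{HH} to lift the loops of
Bridson and Vogtmann. These loops express that the two ends of a handle
can be slid independently around a free factor $F_2$. Hamenst\"adt and
Hensel realize $F_2$ by an interval bundle over a one-holed torus, and
slide one end along the top and the other one along the bottom, so that
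the slides commute on the surface. In genus $3$ there are only two ends
to be slid, and we show that three copies of this construction fit
together to a splitting. In genus $4$ there is a third end, and an
interval bundle has no third side. We turn this into an obstruction
which applies to arbitrary lifts. Sliding each of three ends far out in
each of three directions, a quasi-section would produce a planar drawing
of the complete bipartite graph $K_{3,3}$.

Non-planar graphs have been used before by Manning \cite{Manning} and by
Cashen and Manning \cite{CM} to show that certain words in free groups
are not virtually represented by simple curves on a handlebody. Our way
of following the ends of handles through points at infinity is close in
spirit to the retractions of Handel and Mosher \cite{HM}.

The obstruction is set up in Section~\ref{sec:six}. In
Section~\ref{sec:none} we combine it with the words of Bridson and
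Vogtmann to prove Theorem~\ref{thm:intro1}. Section~\ref{sec:split}
contains the proof of Theorem~\ref{thm:intro2}, and
Section~\ref{sec:further} that of Theorem~\ref{thm:intro3}.

\section{Preliminaries}
\label{sec:prelims}

\subsection{Handlebody groups}
Let $V$ be a handlebody of genus $g\geq2$ with boundary $\Sigma$, let
$o\in\Sigma$, and put $F=\pi_1(V,o)$. The groups $\Han_g$ and
$\Han_{g,1}$ consist of the isotopy classes of orientation preserving
homeomorphisms of $V$ and of $(V,o)$. They are finitely generated
\cite{Suzuki}, and restriction embeds them into $\Mcg(\Sigma)$ and
$\Mcg(\Sigma,o)$. To treat both at once we write
\[ p:\Han\to Q \]
for either $\Han_g\to\Out(F)$ (the \emph{closed case}) or
$\Han_{g,1}\to\Aut(F)$ (the \emph{marked case}). Products are
compositions, and groups carry left-invariant word metrics. In the
closed case we denote an automorphism and its outer class by the same
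symbol.

We write $T_\gamma$ for the left Dehn twist about $\gamma$. If
$\gamma,\gamma'\subset\Sigma$ bound a properly embedded annulus in $V$,
then a twist of $V$ about this annulus restricts to
$T_\gamma T_{\gamma'}^{-1}$ (see the proof of \cite[Lemma~2.1]{HH}).

A \emph{cut system} is a union of $g$ disjoint curves in $\Sigma-o$
which bound disks cutting $V$ into a ball. We denote the geometric
intersection number of two cut systems by $I(Z',Z'')$. In the marked
case all isotopies fix $o$, and intersection numbers are computed in
$\Sigma-o$. We fix a cut system $Z$ and a basis $a,b,c,d,\ldots$ of $F$
dual to it.

\begin{lemma}\label{lem:intersection}
  There is a constant $C_0>1$ so that
  $I(hZ,h'Z)\leq C_0^{\dist(h,h')}$ for all $h,h'\in\Han$.
\end{lemma}
\begin{proof}
  We may assume that $h=1$ and $h'\neq 1$. Represent the generators and
  their inverses by diffeomorphisms of $\Sigma$ which are the identity
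  on a fixed small disk about $o$. They are all $K$--Lipschitz for some
  $K$, so $h'Z$ has a representative whose length is at most
  $K^{\dist(1,h')}$ times the length of $Z$. After a homotopy in a fixed
  collar of $Z$, this representative meets $Z$ only once for each time
  it crosses the collar. Hence $I(Z,h'Z)$ is bounded by a constant
  multiple of its length.
\end{proof}

\subsection{Sections}
\label{sec:sections}
Let $B(n)\subset Q$ be the ball of radius $n$ about the identity. A
\emph{section over $B(n)$} is a map of sets $s:B(n)\to\Han$ with
$p\circ s=\id$. Put
\[ L(n)=\min_s\ \max\{\dist(s(\varphi),s(\varphi'))\mid
   \varphi,\varphi'\in B(n),\ \dist(\varphi,\varphi')=1\}. \]
This is the best Lipschitz constant in Theorem~\ref{thm:intro1}. The
function $L$ is non-decreasing. Whether it is bounded, or grows
linearly, does not depend on the generating sets.

\begin{lemma}\label{lem:sections}
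  \begin{enumerate}[i)]
  \item There is a constant $C$ so that $L(n)\leq Cn$.
  \item If $p$ has a quasi-section, then $L$ is bounded.
  \item If $p$ splits over a subgroup of finite index, then $p$ has a
    quasi-section.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For i), choose a lift of each generator of $Q$, and lift a shortest
  word for each element of $B(n)$. For ii), let $q$ be a quasi-section.
  The elements $p(q(\varphi))^{-1}\varphi$ range over a finite set.
  Choose a lift of each, and multiply $q(\varphi)$ on the right by the
  appropriate lift. The result is a section over $Q$ at bounded distance
  from $q$. For iii), precompose the splitting with a closest point
  projection to the subgroup. This map is coarsely Lipschitz, and it is
  a quasi-isometric embedding since the Lipschitz map $p$ is a coarse
  left inverse.
\end{proof}

\subsection{The universal cover}
\label{sec:cover}
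Let $\Omega$ be the boundary of the universal cover of $V$. Realizing
$F$ as a Schottky group, one sees that the end compactification of
$\Omega$ is a sphere
\[ S^2=\Omega\cup\partial F. \]
The preimage in $\Omega$ of a cut system $Z'$ is a disjoint union of
circles, which we call the \emph{lifts of $Z'$}. Each of them projects
homeomorphically to a curve of $Z'$.

Let $\Tree$ be the Cayley tree of $F$ for our basis. The lifts of $Z$
are circles $m_e$ indexed by the edges $e$ of $\Tree$. We identify the
vertex set $F$ of $\Tree$ with the preimage of $o$, so that
$F\cup\partial F\subset S^2$. Then $m_e$ separates two points of
$F\cup\partial F$ in $S^2$ exactly if $e$ separates them in
$\Tree\cup\partial F$.

We use two standard facts about lifts of maps.
\begin{enumerate}[(a)]
\item Let $h\in\Han$, and let $\varphi\in\Aut(F)$ represent $p(h)$. A
  homeomorphism representing $h$ has a lift to $\Omega$ which extends to
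  a homeomorphism of $S^2$ acting on $\partial F$ as $\varphi$. In the
  marked case this lift fixes the point $1\in F$.
\item An ambient isotopy of $\Sigma$ lifts to an $F$--equivariant
  isotopy of $\Omega$. This moves points by a bounded amount, and
  therefore extends to an isotopy of $S^2$ fixing $\partial F$
  pointwise. In the marked case it also fixes $1\in F$.
\end{enumerate}

\section{Six points on a sphere}
\label{sec:six}
Throughout this section we fix a set of six distinct points
\[ E=\{x_1,x_2,x_3,y_1,y_2,y_3\}\subset S^2. \]
We require $E\subset\partial F$ in the closed case, and
$E\subset\partial F\cup\{1\}$ in the marked case. Put
$E_{ij}=\{x_i,y_j\}$. We call index pairs $(i,j)$ and $(k,l)$
\emph{independent} if $i\neq k$ and $j\neq l$. A simple closed curve in
$S^2-E$ has \emph{type $(i,j)$} if it separates $E_{ij}$ from
$E-E_{ij}$.

Two disjoint curves of the same type are isotopic in $S^2-E$. Indeed,
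they bound disjoint disks, one of which contains $E_{ij}$ and the other
$E-E_{ij}$. So the annulus between them misses $E$.

\begin{definition}
  Let $Z'$ be a cut system. Its \emph{depth} $\delta_{ij}(Z')$ is the
  number of lifts of $Z'$ which have type $(i,j)$. If the depth is
  positive, we denote by $\kappa_{ij}(Z')$ the common isotopy class of
  these lifts in $S^2-E$.
\end{definition}

By fact (b), both $\delta_{ij}(Z')$ and $\kappa_{ij}(Z')$ depend only on
the isotopy class of $Z'$. Large depth makes the curve $\kappa_{ij}$
hard to change.

\begin{lemma}\label{lem:stable}
  Let $Z',Z''$ be cut systems with $\delta_{ij}(Z')>I(Z',Z'')$ and
  $\delta_{ij}(Z'')>0$. Then $\kappa_{ij}(Z')=\kappa_{ij}(Z'')$.
\end{lemma}
\begin{proof}
  Put $Z'$ and $Z''$ in minimal position, and let $m$ be a lift of $Z''$
  of type $(i,j)$. As $m$ projects homeomorphically to a curve of $Z''$,
  it meets at most $I(Z',Z'')$ lifts of $Z'$. Hence it is disjoint from
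  some lift of $Z'$ of type $(i,j)$, and then the two are isotopic.
\end{proof}

Different lifts of a single cut system are disjoint. Thus
$\kappa_{ij}(Z')$ and $\kappa_{kl}(Z')$ have disjoint representatives
whenever both are defined. We will play this against the following
classical theorem \cite{vanKampen}.

\begin{theorem}[van Kampen]\label{thm:vk}
  For every continuous map $K_{3,3}\to\RR^2$ there are two edges without
  a common vertex whose images intersect.
\end{theorem}

\begin{proposition}\label{prop:obstruction}
  For $1\leq i,j\leq3$ let $\kappa_{ij}$ be an isotopy class of curves
  of type $(i,j)$. Then there are independent pairs $(i,j),(k,l)$ so
  that $\kappa_{ij}$ and $\kappa_{kl}$ have no disjoint representatives.
\end{proposition}
\begin{proof}
  Suppose not. Represent the nine classes by geodesics for a complete
  hyperbolic metric on $S^2-E$, and let $\Delta_{ij}$ be the disk
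  bounded by $\kappa_{ij}$ which contains $E_{ij}$. For independent
  pairs, the disks $\Delta_{ij}$ and $\Delta_{kl}$ have disjoint
  boundaries. They are not nested, and their union misses two points of
  $E$. Hence they are disjoint.

  Now join $x_i$ to $y_j$ by a smooth arc in $\Delta_{ij}$. The nine
  arcs define a map $K_{3,3}\to S^2$ which is not onto, and under which
  edges without a common vertex have disjoint images. This contradicts
  Theorem~\ref{thm:vk}.
\end{proof}

It remains to compute depths. The \emph{hull} of a finite subset of
$F\cup\partial F$ is the union of the geodesics in $\Tree$ between its
points. For $\varphi\in\Aut(F)$ consider the hulls of
$\varphi^{-1}(E-E_{ij})$ and of $\varphi^{-1}(E_{ij})$, and let
$\delta_{ij}(\varphi)$ be their distance. If it is positive, we call the
shortest segment $[v,v']$ from the first hull to the second the
\emph{$(i,j)$--bridge of $\varphi$}, and $v^{-1}v'\in F$ its
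\emph{label}. The word length of the label is $\delta_{ij}(\varphi)$.

\begin{lemma}\label{lem:depth}
  If $\varphi$ represents $p(h)$, then
  $\delta_{ij}(hZ)=\delta_{ij}(\varphi)$.
\end{lemma}
\begin{proof}
  Let $f:S^2\to S^2$ be given by fact (a). The lifts of $hZ$ are the
  circles $f(m_e)$. Such a circle has type $(i,j)$ exactly if $e$
  separates $\varphi^{-1}(E_{ij})$ from $\varphi^{-1}(E-E_{ij})$, that
  is, if the two hulls are disjoint and $e$ lies on the bridge.
\end{proof}

In particular, the depth of $hZ$ depends only on $p(h)$, although the
curve $\kappa_{ij}(hZ)$ may depend on the lift $h$. The last lemma of
this section is a form of bounded cancellation.

\begin{lemma}\label{lem:cancellation}
  For every $\theta\in\Aut(F)$ there is a constant $N>0$, independent of
  $E$, with the following property. Suppose that
  $\delta_{ij}(\varphi)\geq N$ and that the $(i,j)$--bridge of $\varphi$
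  has label $w$. Then $\delta_{ij}(\varphi\theta)>0$, and the
  $(i,j)$--bridge of $\varphi\theta$ has label $u\,\theta^{-1}(w)\,u'$
  for some $u,u'\in F$ of length at most $N$.
\end{lemma}
\begin{proof}
  The map $\psi=\theta^{-1}$ is $K$--bilipschitz on $F$ for some $K$. By
  stability of quasi-geodesics there is an $R$ so that $\psi$ maps the
  vertex set of any hull to within Hausdorff distance $R$ of the hull of
  the image points.

  Let $X,X'$ be the two hulls for $\varphi$, with bridge $[v,v']$, and
  let $M,M'$ be the two hulls for $\varphi\theta$. They are within
  Hausdorff distance $R$ of $\psi(X),\psi(X')$. If $N>2KR$, then $M$ and
  $M'$ are disjoint. Let $[m,m']$ be the bridge between them.

  The geodesic $[\psi(v),\psi(v')]$ starts $R$--close to $M$ and ends
  $R$--close to $M'$, so it passes within distance $R$ of $m$. Thus $m$
  is $2R$--close to $\psi(t)$ for a vertex $t\in[v,v']$. It is also
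  $R$--close to $\psi(t')$ for a vertex $t'\in X$. Since $v$ is the
  point of $X$ closest to $t$, we get
  $\dist(t,v)\leq\dist(t,t')\leq3KR$, and therefore
  $\dist(m,\psi(v))\leq 2R+3K^2R$. The same bound holds for
  $\dist(m',\psi(v'))$. As $\psi(v)^{-1}\psi(v')=\psi(w)$, the lemma
  follows.
\end{proof}

\section{No quasi-sections in genus at least $4$}
\label{sec:none}
In this section we assume that $g\geq4$ in the closed case, and that
$g\geq3$ in the marked case.

\begin{theorem}\label{thm:none}
  There is a finite generating set of $Q$ so that the following holds
  for all large $n$. For every section $s$ over $B(4n+2)$ there are
  adjacent elements $\varphi,\varphi'\in B(4n+2)$ with
  \[ I(s(\varphi)Z,\,s(\varphi')Z)\geq 2^n. \]
\end{theorem}

We will choose nine automorphisms $\varphi_{ij}$ so that $\varphi_{ij}$
and $\varphi_{kl}$ commute for independent pairs. We then join
$\varphi_{ij}$ to $\varphi_{ij}\varphi_{kl}$ by a short path along which
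$\delta_{ij}$ stays exponentially large. If the theorem failed, the
curve $\kappa_{ij}$ would be constant along this path.

\subsection*{Three commuting slides}
Let $A=\langle a,b\rangle<F$, and let $\Tree_A\subset\Tree$ be its
Cayley tree. For $u\in A$ define automorphisms
\[ \rho_1(u):c\mapsto u^{-1}c,\qquad \rho_2(u):c\mapsto cu, \]
where basis elements which are not mentioned are fixed. In the closed
case we put $\rho_3(u):d\mapsto u^{-1}d$. In the marked case we let
$\rho_3(u)$ be the inner automorphism $x\mapsto uxu^{-1}$.

The $\rho_i:A\to\Aut(F)$ are homomorphisms whose images commute with
each other. We regard $\Aut(A)$ as the subgroup of $\Aut(F)$ which
preserves $A$ and fixes the other basis elements. Then
\begin{equation}\label{eq:conj}
  \theta\rho_i(u)\theta^{-1}=\rho_i(\theta(u))
  \quad\mbox{for all }\theta\in\Aut(A).
\end{equation}

We take $x_1=ca^\infty$ and $x_2=c^{-1}a^\infty$. We take
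$x_3=da^\infty$ in the closed case, and $x_3=1$ in the marked case. The
$y_j$ will be three distinct points of $\partial A$.

\begin{lemma}\label{lem:bridge}
  Let $\varphi=\rho_1(u_1)\rho_2(u_2)\rho_3(u_3)$. Suppose that the hull
  of $\{u_k\mid k\neq i\}\cup\{y_l\mid l\neq j\}$ is disjoint from the
  ray $[u_i,y_j)$. Then the $(i,j)$--bridge of $\varphi$ is a translate
  of the shortest segment from this hull to this ray.
\end{lemma}
\begin{proof}
  In the closed case $\varphi^{-1}$ fixes the $y_l$, and it maps
  $x_1,x_2,x_3$ to
  \[ u_1cu_2^{-1}a^\infty,\qquad u_2c^{-1}u_1^{-1}a^\infty,\qquad
     u_3da^\infty. \]
  The rays from $\Tree_A$ to these three points start at $u_1,u_2,u_3$.
  They begin with the different letters $c,c^{-1},d$, and so they are
  disjoint outside $\Tree_A$. The two hulls which define the bridge are
  obtained from the two subtrees in the statement by attaching these
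  rays, and the claim follows.

  In the marked case, translate $\varphi^{-1}(E)$ by $u_3$. The result
  is the same configuration, except that the third point is the vertex
  $u_3$ itself.
\end{proof}

\subsection*{Three directions}
Let $\theta_1\in\Aut(A)$ be the automorphism $a\mapsto a^2b$,
$b\mapsto ab$ which is used in \cite{BV} and \cite{HH}. Let $\iota_1$ be
the identity, let $\iota_2$ exchange $a$ and $b$, and let $\iota_3$
invert $a$. Put
\[ \theta_j=\iota_j\theta_1\iota_j,\qquad z_j=\iota_j(a),\qquad
   w_j=\theta_j^n(z_j)=\iota_j(\theta_1^n(a)). \]
We choose a generating set of $Q$ which contains all $\theta_j$ and all
$\rho_i(z_j)$.

The word $\theta_1^n(a)$ is positive and begins with $a$. Hence the
reduced words $w_1,w_2,w_3$ begin with the three different letters
$a,b,a^{-1}$. Let $y_j\in\partial A$ be any infinite reduced word which
begins with $w_j$. This completes the choice of $E$, which depends on
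$n$. Finally put
\[ \varphi_{ij}=\rho_i(w_j)=\theta_j^n\,\rho_i(z_j)\,\theta_j^{-n}, \]
where the second equality is \eqref{eq:conj}.

\begin{lemma}\label{lem:deep}
  The following holds for all large $n$. Let $(i,j),(k,l)$ be
  independent, and let $\varphi$ be $\varphi_{ij}$ or
  $\varphi_{ij}\varphi_{kl}$. Then
  $\delta_{ij}(\varphi\theta_l^t)\geq2^n$ for all $t\geq0$.
\end{lemma}
\begin{proof}
  For both choices of $\varphi$, the hull in Lemma~\ref{lem:bridge} is
  the union of the rays from $1$ to the two points $y_m$ with $m\neq j$.
  So the $(i,j)$--bridge of $\varphi$ has label $w_j$.

  Let $\tau=(1+\sqrt5)/2$ and $\lambda=\tau^2>2$. Let $\eta_1:F\to\RR$
  be the homomorphism with $\eta_1(a)=1$ and $\eta_1(b)=-\tau$ which
  vanishes on the other basis elements, and put
  $\eta_l=\eta_1\circ\iota_l$. Evaluating on the basis shows that
  \[ \eta_l\circ\theta_l^{-1}=\lambda\eta_l,\qquad
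     |\eta_l(w)|\leq2|w|\quad\mbox{for all }w\in F. \]
  In $H_1(A;\RR)=\RR^2$ the kernels of $\eta_1,\eta_2,\eta_3$ are the
  three distinct lines spanned by $(\tau,1)$, $(1,\tau)$ and
  $(-\tau,1)$. The $j$--th line is the $\lambda$--eigenline of
  $\theta_j$, and $\lambda^{-n}[w_j]$ converges to a nonzero vector on
  it as $n\to\infty$. Since $j\neq l$, the numbers
  $\lambda^{-n}|\eta_l(w_j)|$ have a positive limit.

  Let $N$ be a constant which satisfies Lemma~\ref{lem:cancellation} for
  $\theta_1,\theta_2$ and $\theta_3$. For large $n$ we have
  $|\eta_l(w_j)|\geq2^{n+1}\geq4N$. We claim that for every $t\geq 0$
  the $(i,j)$--bridge of $\varphi\theta_l^t$ exists, and that its label
  $w$ satisfies $|\eta_l(w)|\geq2^{n+1}$. This implies $|w|\geq 2^n$,
  and hence the lemma.

  The claim holds for $t=0$. If it holds for $t$, then $|w|\geq N$. By
  Lemma~\ref{lem:cancellation} the bridge for $t+1$ exists, and its
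  label $w'$ satisfies
  \[ |\eta_l(w')|\geq\lambda|\eta_l(w)|-4N\geq|\eta_l(w)|. \qedhere \]
\end{proof}

\subsection*{Completing the proof}
Let $n$ be large, and suppose that $s$ is a section for which the
conclusion of Theorem~\ref{thm:none} fails. By Lemmas~\ref{lem:depth}
and~\ref{lem:deep} we may define
\[ \kappa_{ij}=\kappa_{ij}(s(\varphi_{ij})Z). \]
Let $(i,j),(k,l)$ be independent. The word
$\theta_l^n\rho_k(z_l)\theta_l^{-n}$ defines a path in the Cayley graph
of $Q$ from $\varphi_{ij}$ to $\varphi_{ij}\varphi_{kl}$. It is
contained in $B(4n+2)$, and its vertices are
\[ \varphi_{ij},\ \varphi_{ij}\theta_l,\ \ldots,\
   \varphi_{ij}\theta_l^n,\quad
   \varphi_{ij}\varphi_{kl}\theta_l^n,\ \ldots,\
   \varphi_{ij}\varphi_{kl}\theta_l,\ \varphi_{ij}\varphi_{kl}. \]
By the same two lemmas, $\delta_{ij}(s(\varphi)Z)\geq2^n$ for each
vertex $\varphi$ of this path. By assumption, the cut systems at
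consecutive vertices have intersection number less than $2^n$. Applying
Lemma~\ref{lem:stable} to each edge, we find
\[ \kappa_{ij}=\kappa_{ij}(s(\varphi_{ij}\varphi_{kl})Z). \]
Exchanging the two pairs, we also find
$\kappa_{kl}=\kappa_{kl}(s(\varphi_{kl}\varphi_{ij})Z)$. But
$\varphi_{ij}$ and $\varphi_{kl}$ commute, since $i\neq k$. So
$\kappa_{ij}$ and $\kappa_{kl}$ are represented by two lifts of the same
cut system, and these are disjoint. As this holds for all independent
pairs, it contradicts Proposition~\ref{prop:obstruction}. This proves
Theorem~\ref{thm:none}. \qed

\begin{proof}[Proof of Theorem~\ref{thm:intro1}]
  Theorem~\ref{thm:none} and Lemma~\ref{lem:intersection} give
  $C_0^{L(4n+2)}\geq2^n$ for large $n$. Since $L$ is non-decreasing, it
  is bounded below by a linear function. The remaining claims follow
  from Lemma~\ref{lem:sections}~i) and~ii).
\end{proof}

\begin{remark}
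  The proof of Lemma~\ref{lem:intersection} works equally for the word
  metric of the surface mapping class group. Hence
  Theorem~\ref{thm:intro1} remains true if distances between lifts are
  measured in that group.
\end{remark}

\section{Splittings in genus $2$ and $3$}
\label{sec:split}
In this section we prove Theorem~\ref{thm:intro2}. By
Lemma~\ref{lem:sections}~iii), this also completes the proof of the
corollary in the introduction.

Let $D,D'$ be disjoint closed disks in a torus $T^2$, let
$q\in\Int D$, and put
\[ S=T^2-\Int D',\qquad S'=T^2-\Int D,\qquad Y=S\cap S'. \]
Mapping classes of these surfaces fix the boundary pointwise. Extension
by the identity defines homomorphisms $\pi:\Mcg(Y)\to\Mcg(S)$ and
$\pi':\Mcg(Y)\to\Mcg(S')$, and an action of $\Mcg(Y)$ on
$\pi_1(S,q)=F_2$. The following is standard.

\begin{lemma}\label{lem:torus}
  The map $\Mcg(Y)\to\Aut(F_2)$ has image $\SAut(F_2)$. Its kernel is
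  generated by $T_{\partial D}$ and $T_{\partial D'}$.
\end{lemma}
\begin{proof}
  The quotient of $\Mcg(Y)$ by the two twists is the pure mapping class
  group of the twice punctured torus \cite[Proposition~3.19]{FM}. By the
  Birman exact sequence \cite[Section~4.2]{FM}, this group is an
  extension of $\mathrm{SL}(2,\ZZ)=\SOut(F_2)$ by the group $\pi_1(S,q)$
  of point pushes. The point pushes act as the inner automorphisms, so
  the quotient maps isomorphically onto $\SAut(F_2)$.
\end{proof}

\subsection*{Genus two}
Let $V=S\times[-1,1]$ with marked point $(q,1)$. The assignment
$\alpha\mapsto\alpha\times\id$ defines a homomorphism
$\Mcg(Y)\to\Han_{2,1}$. It sends $T_{\partial D}$ to a product of twists
about inessential curves, and $T_{\partial D'}$ to a product of opposite
twists about parallel curves. Both are trivial, and so we obtain a
splitting over $\SAut(F_2)$ by Lemma~\ref{lem:torus}. If we forget the
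marked point, the point pushes become trivial as well, and we obtain a
splitting of $\Han_2\to\Out(F_2)$ over $\SOut(F_2)$.

\subsection*{A symmetric handlebody of genus three}
We use one half of the standard Heegaard splitting of the three-torus,
whose automorphisms were studied by Johnson \cite{Johnson}. Put
\[ V=\{(t_1,t_2,t_3)\in(\RR/2\pi\ZZ)^3\mid
   \cos t_1+\cos t_2+\cos t_3\geq0\}. \]
The defining function is Morse. Its critical points in $V$ are the
maximum at the origin and three saddles. Thus $V$ is a handlebody of
genus $3$, and the three coordinate circles through the origin form a
core rose. They define a basis $a_1,a_2,a_3$ of $\pi_1(V,0)=F_3$.

Let $T^2$ be the $(t_1,t_2)$--torus, let $q$ be its origin, and put
\[ D=\{\cos t_1+\cos t_2\geq1\},\qquad
   D'=\{\cos t_1+\cos t_2\leq-1\}. \]
Then $\Sigma$ is the union of the two graphs
\[ Y_\pm=\{t_3=\pm\arccos(-\cos t_1-\cos t_2)\} \]
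over $Y$, which meet along their boundaries. So $\Sigma$ is the double
of $Y$. We orient $Y$ so that the projection $Y_+\to Y$ preserves the
orientation. The projection $Y_-\to Y$ then reverses it.

Rescaling the $t_3$--coordinate identifies $V$ with the quotient of
$S\times[-1,1]$ in which the fibers over $\partial S$ are collapsed to
points, and $D\times\{1\}$ is glued to $D\times\{-1\}$ by the identity.
In other words, $V$ is an interval bundle with one handle as in
\cite[Section~3]{HH}, with the ends of the handle placed on the top and
on the bottom.

\subsection*{Realizing automorphisms by bundle maps}
For $\alpha_+,\alpha_-\in\Mcg(Y)$ let $\alpha_+\cup\alpha_-$ be the
mapping class of $\Sigma$ which acts on $Y_\pm$ as $\alpha_\pm$. Define
the subgroup
\[ P_3=\{\alpha_+\cup\alpha_-\mid\pi(\alpha_+)=\pi(\alpha_-),\
   \pi'(\alpha_+)=\pi'(\alpha_-)\}<\Mcg(\Sigma). \]
The handlebody $V$ is invariant under permutations of the coordinates.
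We define $P_1$ and $P_2$ in the same way, with $t_1$ and $t_2$ in the
role of $t_3$.

\begin{lemma}\label{lem:injective}
  Each $P_i$ is contained in $\Han_3$, and the restriction of $p$ to
  $P_i$ is injective.
\end{lemma}
\begin{proof}
  It suffices to consider an element $\alpha_+\cup\alpha_-$ of $P_3$.
  Extend representatives of $\alpha_\pm$ to $S$ by the identity on $D$.
  Since $\pi(\alpha_+)=\pi(\alpha_-)$, there is an isotopy
  $(\alpha_r)_{r\in[-1,1]}$ from $\alpha_-$ to $\alpha_+$ relative to
  $\partial S$. The map $(x,r)\mapsto(\alpha_r(x),r)$ descends to a
  homeomorphism $f$ of $V$ which extends $\alpha_+\cup\alpha_-$.

  Use $(q,1)$ as basepoint, and write $\pi_1(V)=A*\langle c\rangle$.
  Here $A=\pi_1(S\times\{1\})$, and $c$ is the loop $\{q\}\times[-1,1]$.
  Then $f$ acts on $A$ as $\alpha_+$. It maps $c$ to $cu$, where
  $u\in A$ is the loop traced by $q$ during the isotopy. The actions of
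  $\alpha_+$ and $\alpha_-$ on $\pi_1(S,q)$ differ by conjugation
  by~$u$.

  Suppose that $f$ acts as conjugation by $v\in\pi_1(V)$. Then $v$
  normalizes the free factor $A$, and so $v\in A$. The equation
  $vcv^{-1}=cu$ now forces $v=u=1$. Hence both $\alpha_\pm$ act
  trivially on $\pi_1(S,q)$. By Lemma~\ref{lem:torus} we can write
  \[ \alpha_\pm=T_{\partial D}^{k_\pm}\,T_{\partial D'}^{l_\pm}. \]
  The boundary twist of a one-holed torus has infinite order. Applying
  $\pi$ and $\pi'$ therefore gives $l_+=l_-$ and $k_+=k_-$. Since $Y_+$
  and $Y_-$ are oppositely oriented, the twists on the two sides of each
  boundary curve cancel, and $\alpha_+\cup\alpha_-=1$.
\end{proof}

\subsection*{Realizing Nielsen automorphisms by annulus twists}
A \emph{Nielsen automorphism with multiplier $a_k$} maps one basis
element $a_i$, $i\neq k$, to $a_k^{\pm1}a_i$ or to $a_ia_k^{\pm1}$, and
fixes the other two.

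\begin{lemma}\label{lem:nielsen}
  The outer class of a Nielsen automorphism with multiplier $a_k$ has a
  lift to $\Han_3$ which lies in both groups $P_i$ with $i\neq k$.
\end{lemma}
\begin{proof}
  By symmetry we may assume that $k=2$. Put
  $\vartheta(t)=\arccos(-\frac12\cos t)\in[\pi/3,2\pi/3]$. For signs
  $\epsilon,\sigma\in\{+,-\}$ consider the annulus
  \[ R_{\epsilon\sigma}=\{(\epsilon r,\,t,\,\sigma r)\mid
     t\in\RR/2\pi\ZZ,\ 0\leq r\leq\vartheta(t)\}\subset V. \]
  It joins the petal $a_2$, where $r=0$, to a curve
  $\gamma_{\epsilon\sigma}\subset\Sigma$, where $r=\vartheta(t)$. The
  four annuli meet only along $a_2$.

  The union $R_{++}\cup R_{+-}$ is a properly embedded annulus. Push it
  slightly off $a_2$ into the sector $t_1>|t_3|$. It then meets the rose
  transversely in a single point, near the beginning of the petal $a_1$,
  and its core is parallel to $a_2$. The two twists about this annulus
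  therefore induce the automorphisms $a_1\mapsto a_2^{\pm1}a_1$. The
  other three sectors yield $a_1\mapsto a_1a_2^{\pm1}$,
  $a_3\mapsto a_2^{\pm1}a_3$ and $a_3\mapsto a_3a_2^{\pm1}$ in the same
  way. Thus every Nielsen automorphism with multiplier $a_2$ has a lift
  in the group
  \[ M=\Big\{\prod T_{\gamma_{\epsilon\sigma}}^{n_{\epsilon\sigma}}
     \ \Big|\ \sum n_{\epsilon\sigma}=0\Big\}. \]

  We claim that $M<P_3$. The curve $\gamma_{\epsilon\sigma}$ lies in the
  interior of $Y_\sigma$, and it projects to the curve
  $\beta_\epsilon=\{(\epsilon\vartheta(t),t)\}$ in $Y$. Taking
  orientations into account, we get
  \[ \prod T_{\gamma_{\epsilon\sigma}}^{n_{\epsilon\sigma}}
     =\big(T_{\beta_+}^{n_{++}}T_{\beta_-}^{n_{-+}}\big)\cup
      \big(T_{\beta_+}^{-n_{+-}}T_{\beta_-}^{-n_{--}}\big). \]
  The curves $\beta_+,\beta_-$ cut $T^2$ into two annuli, one containing
  $D$ and one containing $D'$. So they are isotopic both in $S$ and in
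  $S'$. If $n_{++}+n_{-+}=-n_{+-}-n_{--}$, the two factors on the right
  thus have the same image under $\pi$ and under $\pi'$. This proves the
  claim.

  Finally, the exchange of $t_1$ and $t_3$ permutes the four curves
  $\gamma_{\epsilon\sigma}$. Hence it normalizes $M$. It conjugates
  $P_3$ to $P_1$, and so $M<P_1$ as well.
\end{proof}

\subsection*{Completing the proof}
We use the following presentation \cite{Gersten}. Let $x,y,z,w$ range
over the basis elements of $F_g$ and their inverses. For
$x\neq y^{\pm1}$ let $E_{xy}$ be the Nielsen automorphism $x\mapsto xy$,
and put $W_{xy}=E_{yx}E_{x^{-1}y}E_{y^{-1}x^{-1}}$.

\begin{theorem}[Gersten]\label{thm:gersten}
  For $g\geq3$ the group $\SAut(F_g)$ is generated by the $E_{xy}$,
  subject to the relations
  \begin{enumerate}[i)]
  \item $E_{xy}^{-1}=E_{xy^{-1}}$,
  \item $[E_{xy},E_{zw}]=1$ if $x\neq z,w^{\pm1}$ and $y\neq z^{\pm1}$,
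  \item $[E_{xy},E_{yz}]=E_{xz}$ if $x\neq z^{\pm1}$,
  \item $W_{xy}=W_{x^{-1}y^{-1}}$ and $W_{xy}^4=1$.
  \end{enumerate}
\end{theorem}

We need only one feature of this presentation, which does not depend on
the conventions for products and commutators: \emph{at most two basis
elements occur as multipliers in any one relation}.

Let $g=3$, and assign to each generator a lift as in
Lemma~\ref{lem:nielsen}. Given a relator, there is an index $i$ so that
$a_i$ is not among its multipliers. The lifts of all its letters then
lie in $P_i$. Their product is an element of $P_i$ with trivial image in
$\Out(F_3)$, and so it is trivial by Lemma~\ref{lem:injective}. We
obtain a homomorphism $\SAut(F_3)\to\Han_3$ whose composition with $p$
is the natural map to $\Out(F_3)$.

Conjugation by $a_k$ is a product of Nielsen automorphisms with
multiplier $a_k$. By the same argument its image in $\Han_3$ is trivial.
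The homomorphism therefore factors through $\SOut(F_3)$, and
Theorem~\ref{thm:intro2} is proved. \qed

\section{Further consequences}
\label{sec:further}
We return to the setting of Section~\ref{sec:none}, so $g\geq4$ in the
closed case and $g\geq3$ in the marked case. The argument given there
bounds the size of each step along a path, but makes no use of the
number of steps. This allows us to insert arbitrarily long paths in the
fibers of $p$.

\begin{proposition}\label{prop:kernel}
  Let $G<\Han$ be a subgroup. Suppose that there is a non-cyclic
  subgroup $U<A$ so that $p(G)$ contains $\rho_i(U)$ for $i=1,2,3$. Then
  $G\cap\ker p$ is not finitely generated.
\end{proposition}
\begin{proof}
  Choose $v_1,v_2,v_3\in U-\{1\}$ with distinct attracting fixed points
  $y_1,y_2,y_3\in\partial A$, and let the $x_i$ be as in
  Section~\ref{sec:none}. Choose $h_{ij}\in G$ with
  $p(h_{ij})=\rho_i(v_j)$. Suppose that $G\cap\ker p$ has a finite
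  symmetric generating set. Let $K$ be an upper bound for $I(Z,hZ)$,
  where $h$ ranges over this set and the nine elements $h_{ij}$.

  There is a half-tree of $\Tree$ which is a neighborhood of $y_j$, and
  which contains none of the points $y_l$ and $v_l^t$ with $l\neq j$ and
  $t\geq0$. Since $v_j^n\to y_j$, Lemma~\ref{lem:bridge} shows that for
  a sufficiently large $n$ we have
  \[ \delta_{ij}\big(\rho_i(v_j^n)\rho_k(v_l^t)\big)>K \]
  for all independent pairs $(i,j),(k,l)$ and all $t\geq0$.

  Put $\kappa_{ij}=\kappa_{ij}(h_{ij}^nZ)$. Applying
  Lemmas~\ref{lem:depth} and~\ref{lem:stable} to the cut systems
  $h_{ij}^nh_{kl}^tZ$ for $0\leq t\leq n$, and then with the two pairs
  exchanged, we get
  \[ \kappa_{ij}=\kappa_{ij}(h_{ij}^nh_{kl}^nZ),\qquad
     \kappa_{kl}=\kappa_{kl}(h_{kl}^nh_{ij}^nZ). \]
  The elements $h_{kl}^nh_{ij}^n$ and $h_{ij}^nh_{kl}^n$ of $G$ have the
  same image in $Q$. So we can pass from the first to the second by
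  multiplying on the right with generators of $G\cap\ker p$, one at a
  time. These steps do not change the depth $\delta_{kl}$, and by
  Lemma~\ref{lem:stable} they do not change the curve $\kappa_{kl}$
  either. Hence $\kappa_{ij}$ and $\kappa_{kl}$ are both represented by
  lifts of $h_{ij}^nh_{kl}^nZ$, and these are disjoint. This contradicts
  Proposition~\ref{prop:obstruction}.
\end{proof}

Let $F=\gamma_1F>\gamma_2F>\cdots$ be the lower central series, and let
$Q(m)<Q$ be the image of the group of automorphisms which act trivially
on $F/\gamma_mF$. Thus $Q(1)=Q$, and $Q(2)$ is the kernel of the action
on homology. The case $m=1$ of the following corollary contains
Theorem~\ref{thm:intro3}.

\begin{corollary}
  Let $m\geq1$, and let $G<\Han$ be a subgroup whose image contains a
  finite index subgroup of $Q(m)$. Then $G\cap\ker p$ is not finitely
  generated. In particular, $p$ does not split over any finite index
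  subgroup of $Q(m)$.
\end{corollary}
\begin{proof}
  Each $\rho_i$ maps $\gamma_mA$ into $Q(m)$. Hence the elements
  $u\in\gamma_mA$ with $\rho_i(u)\in p(G)$ for all $i$ form a finite
  index subgroup $U$ of the non-abelian free group $\gamma_mA$. Now
  apply Proposition~\ref{prop:kernel}.
\end{proof}

\end{document}
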